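# Data-based inference of direct causality in nonlinear dynamics: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross maps between reconstructed state spaces reveal that one unit of a nonlinear system influences another, but not whether the influence is direct. We determine exactly when direct links can be identified in generic networks of smooth maps, given one scalar time series per node and no knowledge of the equations or of the node dimensions. A link is detectable for all node dimensions if and only if it cannot be bypassed by a structure in the graph that we call a relay system. This yields a complete description of the identifiable graphs. Every graph without reciprocal links is identifiable, and a connected bidirectional graph on at least three nodes is identifiable if and only if no node is linked to all the others. For $n$ nodes of total dimension $D$, the distribution of windows of length $O(nD)$ suffices. The data may lie on a fractal attractor.

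## 1 Introduction

Time series are now recorded from many units of a system at once, such as genes, neurons or populations. Each unit usually has several internal variables, of which only one is measured. A basic problem is to decide from such data which units act directly on which.

State Space Reconstruction (SSR), founded on the embedding theorems [2, 3], approaches this problem without a model. Convergent Cross Mapping [4] and Cross Map Smoothness [5] detect the trace that a cause leaves in the reconstruction of its effect. As Ma *et al* point out in their review [1, Section 4.4], this trace also travels along a cascade $x\to y\to z$, and they leave open how to separate direct from indirect causality.

In [6], Cummins *et al* analysed the continuous maps between reconstructions and concluded that the transitive closure of the graph is the best that SSR can give for a deterministic system. Later, Leng *et al* [7] proposed partial cross mapping to remove indirect links, and Zhang *et al* [8] gave a multivariate version. Both are validated on examples, without an identifiability theorem. Casadiego *et al* [9] inferred direct links by regression on the measured states. The observability results of Joly [10] and of Berry and Sauer [11] concern a graph that is given. To our knowledge, it has not been determined which direct links the data fix when node states are partly hidden.

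We answer this question for discrete-time systems by a necessary and sufficient condition on the graph. The information beyond the transitive closure lies in the higher derivatives of the cross maps. The observation that superpositions of functions of fewer variables satisfy algebraic differential equations goes back to Hilbert and Ostrowski [12], and Filom *et al* [13] developed it for feedforward neural networks. We also use Kähler differentials [14], characteristic varieties [15] and the observability coordinates of control theory. What is new is the criterion, together with the argument that extracts it from these equations.

The paper proceeds as follows. Section 2 states the results. Section 3 studies the equations satisfied by the reconstructed dynamics. Section 4 proves the two directions of the criterion, and Section 5 discusses remaining problems.

## 2 State Space Reconstruction of Networks

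### 2.1 Identifiability theory

Let $G$ be a directed graph without loops on the nodes $1,\dots,n$, and let $N_j$ consist of $j$ and its parents. A *system on $G$* is a smooth map $F$ of the form
$$x_j(t+1)=f_j\big(x_{N_j}(t)\big),\qquad x_j\in\mathbb R^{d_j},\quad d_j\ge1. \tag{1}$$
Only the first coordinate $y_j=x_{j,1}$ of each node is observed. We call $(G,d)$ the *architecture* and write $D=\sum_j d_j$.

For $r\ge0$, let $B_r(k)$ be the set of nodes from which $k$ is reached in at most $r$ steps, so that $B_1(k)=N_k$. For $r<0$, let $B_r(k)$ consist of $k$ and all its ancestors.

The initial state is drawn from a probability measure $\mu$. We call $\mu$ *non-degenerate* if every smooth hypersurface has measure zero. The *window law* of length $\ell$ is the joint distribution of all the $y_j$ over the first $\ell$ time points.

Let $C_b^\infty$ be the Fréchet space of smooth maps that are bounded together with each derivative. A class of systems is *generic* if, for every system $F$, it contains $F+g$ for a residual set of systems $g\in C_b^\infty$ with the same architecture.

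**Definition 1 (Distinguishability).** Two architectures on the same nodes are *distinguishable* with window length $\ell$ if each has a generic class with the following property. For any $F,F'$ from the respective classes and any non-degenerate $\mu,\mu'$, the window laws of length $\ell$ are mutually singular.

They are *confusable* if any two generic classes contain systems $F,F'$ that are conjugate by a diffeomorphism preserving every $y_j$.

A graph $G$ is *identifiable* if $(G,d)$ and $(G',d')$ are distinguishable for all $G'\ne G$ and all $d,d'$. ∎

Systems conjugate in this way produce exactly the same time series, so confusable architectures are not distinguishable.

**Definition 2 (Relay system).** A *relay system* in a graph is a set $S$ of nodes together with, for each $k\in S$, a walk $k=p_0,p_1,\dots,p_s$ with $p_{r+1}\in N_{p_r}$, such that

- **(R1)** the *root* $p_s$ is not in $S$, and $B_{s+1}(k)\subset N_{p_s}$;
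- **(R2)** if $c\notin S$ and $p_r\in N_c$, then $B_r(k)\subset N_c$.

The walk *uses* the links $p_{r+1}\to p_r$ with $p_{r+1}\neq p_r$. A link $i\to k$ is *relayable* if there is a relay system with $k\in S$ in which no walk uses that link. ∎

Intuitively, the root computes the future of $k$ in advance, and $p_r$ holds $y_k(t+r)$ in a hidden variable. Condition (R2) says that the nodes outside $S$ do not notice this.

**Theorem 1 (Direct causality I).** *Let $e$ be a link of $G'$ that is absent from $G$. Suppose there is a graph $H$ with $G+e\subset H\subset G\cup G'$ in which $e$ is not relayable. Then, for all $d,d'$, the architectures $(G,d)$ and $(G',d')$ are distinguishable with window length*
$$4(n+1)\max(D,D')+1 .$$
*The generic classes also contain almost every polynomial perturbation, of sufficiently high degree and with the same architecture, of any given system.* ∎

**Theorem 2 (Direct causality II).** *If $e$ is relayable in $H$, then $(H,d)$ and $(H-e,d)$ are confusable for some $d$.* ∎

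**Theorem 3 (Exact criterion).**

1. *The graphs $H$ and $H-e$ are distinguishable for all node dimensions if and only if $e$ is not relayable in $H$.*
2. *A graph $G$ is identifiable if and only if no link of $G$ is relayable in $G$ and no absent link $e$ is relayable in $G+e$.*
3. *Every graph without reciprocal links is identifiable.*
4. *A connected graph with $n\ge3$ in which all links are reciprocal is identifiable if and only if no node is linked to all the others.*

*Proof.* Part 1 and the necessity in part 2 are immediate from Theorems 1 and 2. For the sufficiency, let $G'\ne G$. If $G'$ has a link $e\notin G$, use Theorem 1 with $H=G+e$. Otherwise exchange the two graphs and take $H=G$.

If $G$ is not identifiable, part 2 gives a nonempty relay system in $G$ or in some $G+e$. In the second case it is also a relay system in $G$: deleting $e$ preserves the walks and the sets $N_c$ with $c\notin S$, and can only shrink the sets $B_r(k)$.

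A walk with root $j$ uses some link $j\to p$, and (R1) gives $p\to j$. This proves part 3.

For part 4, suppose $G$ is not identifiable. Choose $k\in S$ whose root $j$ has $|N_j|$ maximal, and let $c\in N_j$.

- If $c\notin S$, then (R2) gives $k\in N_c$. Hence $c\in N_k$ and $N_c\subset B_2(k)\subset N_j$.
- If $c\in S$, its root $j'$ satisfies $N_{j'}\supset B_2(c)\supset N_j$. By maximality these sets are equal, and again $N_c\subset N_j$.

Connectedness now shows that $N_j$ contains every node. Conversely, if $j$ is linked to all the other nodes, take those nodes as $S$, with walks $k,j$. Any link between two of them, present or added, is relayable. ∎

### 2.2 Issues related to the criterion

Part 3 covers all acyclic graphs, including the fan-out, fan-in and cascading motifs of [1] with or without shortcuts. It also allows arbitrary feedback loops of length at least three. The competing graph is unrestricted.

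Detectability depends on more than the ancestors of the target. In the graph $1\leftrightarrow2$, $3\to1$, $3\to2$, the link $3\to2$ is relayable through node 1. Now add a fourth node with the single link $1\to4$. Node 4 cannot belong to $S$, and (R2) fails for $c=4$. Thus a purely downstream measurement makes $3\to2$ detectable.

The window law can be obtained from repeated short experiments, or from one infinite trajectory if $\mu$ is invariant and ergodic. Every measure with a density is non-degenerate. By Fubini's theorem, so is every product of non-atomic measures on the line, so the data may have arbitrarily small fractal dimension. An ergodic measure of a diffeomorphism is degenerate only if it is carried by countably many hypersurfaces, as happens under complete synchronization.

## 3 Equations of the reconstructed dynamics

### 3.1 Delay coordinates

Fix an architecture. A *label* $l=(j,b,t)$ denotes the component $f_{j,b}$ at time $t\in\mathbb Z$. Its arguments are the entries $v_{l,i}$ of $x_{N_j}(t)$.

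Let $K$ be the field of real rational functions in independent indeterminates $x_{j,b}(t)$ and $f_l^\alpha$, $|\alpha|\ge1$. Here $f_l^\alpha$ stands for the derivative of order $\alpha$ of $f_{j,b}$ at $x_{N_j}(t)$, and we put $f_l^0=x_{j,b}(t+1)$. The Jacobian matrix $A(t)$ has independent entries in the positions allowed by $G$ and is invertible over $K$.

Let $W$ be the space of $\mathbb R$-derivations $X$ of $K$ that obey the chain rule
$$Xf_l^\alpha=\sum_i f_l^{\alpha+1_i}\,Xv_{l,i}\qquad\text{for all }l,\alpha . \tag{2}$$
Such an $X$ is freely determined by $Xx(t)$ at any one time, so $\dim_KW=D$. Applying (2) twice shows that $W$ is closed under commutators.

For $w\in K$ define $\nabla w\in W^*$ by $\nabla w(X)=Xw$. If $\nabla u_1,\dots,\nabla u_D$ is a basis of $W^*$, the dual derivations commute, because their commutators lie in $W$ and kill every $u_i$.

The *input space* $E_j(t)\subset W^*$ is spanned by the covectors $\nabla x_{i,b}(t)$ with $i\in N_j$. We write $E_l=E_j(t)$ for $l=(j,b,t)$.

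**Lemma 1.** *For all $t,r\in\mathbb Z$, we have $\nabla y_k(t+r)\in E_j(t)$ if and only if $B_r(k)\subset N_j$.*

*Proof.* In the basis $\nabla x(t)$, the covector $\nabla y_k(t+r)$ is a row of a product of $|r|$ Jacobians, or of their inverses if $r<0$. Its entries outside $B_r(k)$ vanish. Let $C$ be the 0–1 matrix of allowed positions. Specialize all Jacobians to $\mathrm{Id}+\epsilon C$ if $r\ge0$, and to $\mathrm{Id}-\epsilon C$ if $r<0$, with $\epsilon>0$ small. All entries in $B_r(k)$ become positive, by the Neumann series in the second case. ∎

Fix $T\ge(2n+2)D$ and index the window by $-T\le t\le T$. A choice $u=(u_1,\dots,u_D)$ among the $y_j(t)$ with $0\le t<D$ is *admissible* if the $\nabla u_i$ are independent. The choice $(y_j(t))_{0\le t<d_j}$ is admissible, as one sees by letting each node permute its own coordinates cyclically.

Let $\partial_1,\dots,\partial_D$ be dual to an admissible $u$. The elements $\partial^\alpha y_j(t)$ are the derivatives of the cross maps from the delay coordinates $u$ to the other observations. Define
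$$\mathfrak p(u)=\{\text{real polynomial relations among the }\partial^\alpha y_j(t),\ |t|\le T\}.$$
We shall show that two architectures can share this ideal only if a relay system is present.

### 3.2 Characteristic covectors

Let $\mathcal D$ be the ring of operators $P=\sum_\alpha p_\alpha\partial^\alpha$ with $p_\alpha\in K$. It contains $W$. If $P$ has order $q$, its symbol at $\zeta\in W^*$ is
$$\sigma_P(\zeta)=\sum_{|\alpha|=q}p_\alpha\prod_i\zeta(\partial_i)^{\alpha_i}.$$
Symbols multiply under composition. For an element $m$ of a $\mathcal D$-module $\mathcal A$, put
$$\operatorname{Char}(m)=\{\zeta:\ \sigma_P(\zeta)=0\text{ whenever }Pm=0\}.$$
For an input space $E$ with annihilator $E^\perp\subset W$, let $\mathcal A\langle E\rangle$ be the $K$-span of the elements of $\mathcal A$ killed by all of $E^\perp$.

**Lemma 2 (Elimination).** *If $m\in\mathcal A\langle E_{l_1}\rangle+\dots+\mathcal A\langle E_{l_h}\rangle$, then $\operatorname{Char}(m)\subset E_{l_1}\cup\dots\cup E_{l_h}$.*

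*Proof.* The derivations dual to $x(t)$ commute, and some of them span $E_j(t)^\perp$. Hence each $\mathcal A\langle E\rangle$ is a submodule.

Let $\zeta$ lie outside the union, and choose $X\in E_{l_1}^\perp$ with $\zeta(X)=1$. Write the first summand of $m$ as $m_1=\sum_i\kappa_ia_i$, with $\kappa_i\in K$ and $Xa_i=0$. All the elements $X^qm_1=\sum_i(X^q\kappa_i)a_i$ lie in one finite-dimensional space. So some monic polynomial in $X$ with coefficients in $K$ kills $m_1$, and its symbol at $\zeta$ is 1.

This operator keeps the other summands in their submodules. Repeating the step gives $P$ with $Pm=0$ and $\sigma_P(\zeta)=1$. ∎

Let $\delta:K\to\Omega_K$ be the Kähler differential over $\mathbb R$. In characteristic zero, the differentials of a transcendence basis form a basis of $\Omega_K$ [16, Chapter 16]. Consequently, for a subfield $L\supset\mathbb R$, the space $K\otimes_L\Omega_L$ embeds in $\Omega_K$. Its image $K\delta L$ contains $\delta w$ whenever $w$ is algebraic over $L$.

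We let $\mathcal D$ act on $\Omega_K$ by $\partial_i(a\,\delta w)=(\partial_ia)\delta w+a\,\delta(\partial_iw)$. The forms
$$\omega_l^\alpha=\delta f_l^\alpha-\sum_i f_l^{\alpha+1_i}\,\delta v_{l,i} \tag{3}$$
describe a variation of the rule $f_{j,b}$ at time $t$. Differentiating (3) and using (2), we get
$$X\omega_l^\alpha=\sum_i(Xv_{l,i})\,\omega_l^{\alpha+1_i} \tag{4}$$
for $X=\partial_1,\dots,\partial_D$, and hence for all $X\in W$.

These forms are linearly independent. Indeed, $\delta f_l^\alpha$ with $|\alpha|\ge1$ occurs only in $\omega_l^\alpha$, and the forms $\omega_l^0$ are triangular in time. They annihilate $W$, and together with $\delta x(0)$ they span $\Omega_K$, since the $A(t)$ are invertible. Therefore the annihilator of $W$ in $\Omega_K$ is a direct sum of submodules,
$$\mathcal C=\bigoplus_l\mathcal C_l,\qquad \mathcal C_l=\operatorname{span}_K\{\omega_l^\alpha\}_\alpha\subset\mathcal C\langle E_l\rangle .$$

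**Lemma 3.** *If $m=\sum_l m_l$ with $m_l\in\mathcal C_l$, then $\operatorname{Char}(m)=\bigcup_{m_l\ne0}E_l$.*

*Proof.* Lemma 2 gives one inclusion. If $Pm=0$, then $Pm_l=0$ for each $l$. Identify $\omega_l^\alpha$ with the monomial $\lambda^\alpha$. By (4), $P$ multiplies the leading homogeneous part of $m_l$ by the polynomial $\sigma_P(\sum_i\lambda_i\nabla v_{l,i})$. If $m_l\neq0$, this polynomial must vanish, so $\sigma_P=0$ on $E_l$. ∎

The same proofs apply after extending scalars to any field to which the $\partial_i$ extend as commuting derivations.

## 4 Causality detection for nonlinear networks

### 4.1 Visible nodes

For an interval $I$ of at least $D$ times, let $L_I\subset K$ be generated over $\mathbb R$ by the $y_j(t)$, $t\in I$, and all their derivatives with respect to delay coordinates taken from $I$. By the chain rule, $L_I$ does not depend on that choice. Put $M_I=\mathcal C\cap K\delta L_I$.

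An input space $E$ is *visible from $I$* if
$$M_I\cap\bigoplus_{E_l=E}\mathcal C_l\ne0 .$$
This property is preserved when $I$ is enlarged, and when $I$ and $E$ are shifted together in time.

Let $S_w$ be the set of nodes $j$ for which $E_j(0)$ is not visible from $[-w,w]$. The $n+2$ sets $S_D\supset S_{3D}\supset\dots\supset S_{(2n+3)D}$ cannot all differ. Choose $w$ with $D\le w\le(2n+1)D$ and $S_w=S_{w+2D}$, and fix
$$S=S_w,\qquad I=[-w-D,\,w+D],\qquad L=L_I,\qquad M=M_I .$$
Then $[-2D,2D]\subset I\subset[-T,T]$, and $K\delta L$ and $M$ are $\mathcal D$-modules. From now on visibility refers to $I$. For $|t|\le D$, the interval $I$ lies between $[t-w,t+w]$ and $[t-w-2D,t+w+2D]$. Hence
$$E_j(t)\text{ is visible}\iff j\notin S\qquad(|t|\le D). \tag{5}$$
Let $\Sigma$ be the set of all labels whose input space is not visible.

**Lemma 4.**

1. *$M\cap\bigoplus_{l\in\Sigma}\mathcal C_l=0$.*
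2. *Suppose a second architecture with $D'=D$ admits $u$ and has $\mathfrak p'(u)=\mathfrak p(u)$. Then $K$ and $K'$ have a common extension in which their observations on $I$ and their derivations $\partial_i$ coincide. Over this extension, every visible $E_l$ equals some input space $E'_{l'}$.*
3. *If $E$ is visible, then $E^\perp$ has a basis whose coefficients with respect to $\partial_1,\dots,\partial_D$ are algebraic over $L$.*

*Proof.* (1) Suppose $m\ne0$ lies in the intersection. Choose $E$ maximal among the $E_l$ with $m_l\neq0$, and write $m=m_E+m'$, where $m_E$ collects the terms with $E_l=E$. A vector space over an infinite field is not a finite union of proper subspaces. So Lemma 3 gives $\zeta\in E\setminus\operatorname{Char}(m')$.

Take $P$ with $Pm'=0$ and $\sigma_P(\zeta)\ne0$. Then $Pm_E=Pm\in M$, and this element is nonzero because $\zeta\in\operatorname{Char}(m_E)$. Thus $E$ is visible, a contradiction.

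(2) Equality of the ideals identifies $L$ with $L'_I$, compatibly with the $\partial_i$. Form a compositum $\tilde K$ of $K$ and $K'$ over $L$ in which transcendence bases of $K/L$ and $K'/L$ are jointly independent. A derivation can be prescribed freely on a transcendence basis and extends uniquely to algebraic extensions. Hence the $\partial_i$ extend to $\tilde K$, agreeing with the given derivations on both $K$ and $K'$. They still commute, since they do so on generators.

Let $m\in M$ witness the visibility of $E_l$. It is a $K$-combination of forms in $\Omega_L$ that annihilate the $\partial_i$, and these forms also belong to $\mathcal C'$. Compute $\operatorname{Char}(m)$ over $\tilde K$ by Lemma 3 in each architecture. We find that $E_l$ is a finite union of spaces $E'_{l'}$, so it is one of them.

(3) Apply (2) to a second copy of the same architecture. The reduced row echelon matrix of $E$ in the basis $\nabla u$ then has entries in $K\cap K'$. By the choice of $\tilde K$, this intersection is algebraic over $L$. ∎

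### 4.2 Relay systems

The next lemma is the main step.

**Lemma 5.** *The set $S$ carries a relay system in $G$ whose walks have $s\le D$.*

*Proof.* Fix $k\in S$. Put $l_0=(k,1,0)\in\Sigma$ and $\zeta=\nabla y_k(1)\in E_{l_0}$. Consider the module
$$\mathcal A=\Omega_K\Big/\Big(K\delta L+\sum_{l\in\Sigma\setminus\{l_0\}}\mathcal C_l\Big).$$
Call an element *negligible* if it lies in the sum of the spaces $\mathcal A\langle E_l\rangle$ with $\zeta\notin E_l$. By Lemma 4(1), $\mathcal C_{l_0}$ embeds in $\mathcal A$. By Lemmas 2 and 3, $\omega^0_{l_0}$ is therefore not negligible.

Call a node $p$ *live at time $t$* if some $\delta x_{p,b}(t)$ is not negligible. Put $R_0=\{k\}$. For $1\le r\le D+1$, let $R_r$ be the set of nodes in $\bigcup_{p\in R_{r-1}}N_p$ that are live at time $1-r$.

*Condition (R2).* Let $r\ge1$, $p\in R_r$, $c\notin S$ and $p\in N_c$. By (5), $E_c(1-r)$ is visible. Take $X=\sum_iX^i\partial_i$ from the basis of $E_c(1-r)^\perp$ given by Lemma 4(3). For $x=x_{p,b}(1-r)$ we have $Xx=0$, and hence
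$$X\,\delta x=\delta(Xx)-\sum_i(\partial_ix)\,\delta X^i\in K\delta L .$$
Thus $\delta x\in\mathcal A\langle E_c(1-r)\rangle$ for every $b$. Since $p$ is live, $\zeta\in E_c(1-r)$. By Lemma 1, $B_r(k)\subset N_c$.

*Existence of a root.* It remains to find $s$ with $1\le s\le D$ and $p\in R_s\setminus S$ with $B_{s+1}(k)\subset N_p$. Tracing $p$ back through $R_{s-1},\dots,R_0$ then gives the required walk.

Suppose there is no such node. For $1\le r\le D$ and $p\in R_r$, each form $\omega^0_{(p,b,-r)}$ is then negligible. If $p\in S$, it is zero in $\mathcal A$ by (5). If $p\notin S$, Lemma 1 gives $\zeta\notin E_p(-r)$.

Choose a $K$-linear functional on $\mathcal A$ that kills the negligible elements but not $\omega^0_{l_0}$. Let $a_r$ be the vector of its values on $\delta x_{R_r}(1-r)$. The observations on $I$ lie in $L$, so their differentials vanish in $\mathcal A$. Equation (3) now gives
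$$a_1\ne0,\qquad a_r=A_ra_{r+1},\qquad C_ra_r=0\qquad(1\le r\le D).$$
Here $A_r$ is the submatrix of $A(-r)$ with rows in $R_r$ and columns in $R_{r+1}$, and $C_r$ selects the first coordinate of each node.

Let $U_{D+1}$ be the whole coordinate space of $R_{D+1}$, and put $U_r=A_rU_{r+1}\cap\ker C_r$. Then $a_r\in U_r$. Moreover, $U_{r+1}$ is defined over the subfield generated by the entries of the $A(t)$ with $t<-r$.

If $U_{r+1}\neq0$, choose a nonzero vector $a\in U_{r+1}$ over that subfield. It has a nonzero coordinate in a node belonging to $N_p$ for some $p\in R_r$. The entry $(A_ra)_{p,1}$ is then a nontrivial linear combination of indeterminates of time $-r$, so it is nonzero. Hence $\dim U_r<\dim U_{r+1}$.

Since $\dim U_{D+1}\le D$, we obtain $U_1=0$. This contradicts $a_1\ne0$. ∎

**Proposition 1.** *Suppose $(G,d)$ and $(G',d')$ have $D=D'$, both admit $u$, and $\mathfrak p(u)=\mathfrak p'(u)$. Then every link $e\in G'\setminus G$ is relayable in every graph $H$ with $G+e\subset H\subset G\cup G'$.*

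*Proof.* Let $c\notin S$. By Lemma 4(2), $E=E_c(0)$ equals some $E'_j(\tau)$. We claim that for $1\le t\le D+1$,
$$\nabla y_k(t)\in E,\quad i\in N_k\cup N'_k\quad\Longrightarrow\quad\nabla y_i(t-1)\in E . \tag{6}$$
For $i\in N_k$ this is Lemma 1 in $G$. For $i\in N'_k$ and $\tau\le t-1$ it is Lemma 1 in $G'$.

Suppose $\tau\ge t$. We already know that $\nabla y_k(t-1)\in E'_j(\tau)$. By Lemma 1, $N'_j$ contains every $G'$-ancestor of $k$, and (6) follows again.

Iterating (6) shows that, for $r\le D+1$,
$$B_r(k)\subset N_c\quad\Longrightarrow\quad B_r^{G\cup G'}(k)\subset N_c .$$
The case $k=c$, $r=1$ shows that $c$ has no additional parents in $G\cup G'$. So $e$ ends in $S$. The general case shows that the walks of Lemma 5 still satisfy (R1) and (R2) in $H$. They lie in $G$, so they avoid $e$. ∎

### 4.3 Direct causality from data

We now pass from ideals to window laws. Write $z=x(-T)$ for the initial state and $Y(z)$ for the observed window. Given a system $F$, a polynomial $Q$ in the indeterminates of the window becomes a smooth function $Q_F(z)$.

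**Lemma 6.** *Let $Q\ne0$. The systems for which $\{Q_F=0\}$ is covered by finitely many smooth hypersurfaces form a generic class. This class contains almost every polynomial perturbation, of sufficiently high degree, of any system.*

*Proof.* Let $q$ be the highest derivative order in $Q$. Let $J_t$ consist of $z$ and the $f_l^\alpha$ with $|\alpha|\le q$ and times in $[-T,t)$. Let $\Pi_t$ be the product of all differences $y_j(t')-y_j(t'')$ with $-T\le t'<t''<t$.

Perturb $F$ by a polynomial system $g$. Where $\Pi_t\ne0$, each $f_j$ is evaluated at distinct points. By Hermite interpolation, the $q$-jets of $g$ at these points can be prescribed freely if the degree is high enough. Solving successively in time shows that $(g,z)\mapsto J_t$ is a submersion there.

The zero set of a nonzero polynomial $Q$ is covered by the finitely many hypersurfaces $\{Q^{(\beta)}=0,\ \operatorname{grad}Q^{(\beta)}\ne0\}$, where $Q^{(\beta)}$ runs over its partial derivatives. Apply the parametric transversality theorem [17] on $\{\Pi_t\ne0\}$, to the hypersurfaces of $\Pi_{t+1}$ for $t<T$ and to those of $Q$ for $t=T$. For almost every $g$, their preimages are hypersurfaces or empty. Since $\Pi_{-T}=1$, these preimages cover $\{Q_{F+g}=0\}$.

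These transversality conditions are countable intersections of open conditions, obtained by restricting source and target to compact sets. Each open condition is dense in $F+C_b^\infty$, because we may cut off a small $g_j$ outside a large ball in its own arguments. ∎

Fix two architectures and take $T=(2n+2)\max(D,D')$. For an admissible $u$, let $\Delta_u=\det(\partial u/\partial z)$, which is a nonzero polynomial. The first architecture receives the following finite list of *test polynomials*.

- Include $\Delta_u$ for every admissible $u$.
- If $D=D'$, consider each $u$ admissible for both architectures with $\mathfrak p'(u)\not\subset\mathfrak p(u)$. Choose a relation in $\mathfrak p'(u)\setminus\mathfrak p(u)$. Its value in $K$ has the form $Q/\Delta_u^h$ with $Q\ne0$. Include $Q$.

Call $F$ *typical* if it has the property of Lemma 6 for every test polynomial. Define typical $F'$ symmetrically.

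**Lemma 7.** *Let $F$ be typical, $\mu$ non-degenerate, and $\nu$ the window law. Let $F'$ be any system with the second architecture, and $u$ admissible for that architecture. If $\nu\big(Y'(\{\Delta'_u\ne0\})\big)>0$, then $D\le D'$. If moreover $D=D'$, then $u$ is admissible for both architectures and $\mathfrak p'(u)\subset\mathfrak p(u)$.*

*Proof.* The set $Y'(\{\Delta'_u\ne0\})$ is a countable union of graphs $\{\eta:\eta=\Phi(u(\eta))\}$, where $\Phi$ is a smooth local cross map of $F'$. One of these graphs has positive $\nu$-measure. Hence
$$\varphi=Y-\Phi\circ u\circ Y$$
vanishes on a set of positive $\mu$-measure.

The points where $\varphi$ vanishes but some derivative of $\varphi$ does not lie on countably many hypersurfaces. So there is a point $z$ at which $\varphi$ and all its derivatives vanish, while no test polynomial does. There $Y$ has rank $D$ and its derivative factors through that of $u\circ Y$. Thus $D\le D'$.

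If $D=D'$, then $u\circ Y$ is a local diffeomorphism at $z$, and $Y\circ(u\circ Y)^{-1}$ has the same Taylor series as $\Phi$. This series satisfies every relation in $\mathfrak p'(u)$. If $\mathfrak p'(u)\not\subset\mathfrak p(u)$, a test polynomial would vanish at $z$. ∎

*Proof of Theorem 1.* Let $F,F'$ be typical, and suppose their window laws $\nu,\nu'$ are not mutually singular. For each $u$ admissible for the second architecture, $\nu'$ is carried by $Y'(\{\Delta'_u\ne0\})$, so this set has positive $\nu$-measure. The symmetric statement also holds.

Lemma 7, used in both directions, gives $D=D'$ and a common admissible $u$ with $\mathfrak p(u)=\mathfrak p'(u)$. Proposition 1 then makes $e$ relayable in $H$, contrary to the hypothesis. Lemma 6 gives the statements on genericity. ∎

For nested models, the competing system need not be generic.

**Corollary.** *Let $e$ be a non-relayable link of $H$. For generic $F$ on $(H,d)$ and any $\mu$ with a density, no system on $(H-e,d)$, with any initial distribution, reproduces the window law of length $4(n+1)D+1$.*

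*Proof.* Systems on $H-e$ are also systems on $H$. Hence $\mathfrak p(u)\subset\mathfrak p'(u)$ for $u$ admissible for $(H-e,d)$, and the inclusion is strict by Proposition 1. By Lemma 7, $Y'(\{\Delta'_u\ne0\})$ has $\nu$-measure zero. On the remaining windows of $F'$, the value of $u$ is a critical value of $u\circ Y'$. These values are Lebesgue-null by Sard's theorem, while $u$ has a density under $\nu$. ∎

### 4.4 Indirect causality

We finally show that a relayable link can be replaced by indirect routes.

*Proof of Theorem 2.* Take a relay system $S$ in $H$ that contains the end point of $e$ and avoids $e$. Let $s_k$ be the length of the walk of $k\in S$. All sets $N_c$ and $B_r$ below refer to $H$.

Give every node its observed coordinate. For each $k\in S$ and $1\le r\le s_k$, add a hidden coordinate $x_{[k,r]}$ to the node $p_r$ of the walk of $k$, and write $x_{[k,0]}=y_k$. This defines $d$.

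Call $x_{[k,r]}$ with $r<s_k$ a *shift coordinate*, and call the other coordinates *free*. All free coordinates belong to nodes outside $S$. Define a nilpotent linear system $F_0$ on $H-e$ by $(F_0x)_{[k,r]}=x_{[k,r+1]}$ for $r<s_k$, with zero in the free coordinates.

Let $\Gamma$ be $H$ or $H-e$. Write a system on $\Gamma$ near $F_0$ as $F=F_0+(b,\beta)$, where $b,\beta\in C_b^\infty$ are the shift and free components. Call it a *normal form* if $b=0$. Since $e$ ends in $S$, the normal forms are the same for both graphs. We show that $F$ can be parametrized by $b$ and a normal form conjugate to $F$.

*Step 1: from a system to a normal form.* Let $\Psi_F$ preserve all $y_j$ and replace $x_{[k,r]}$ by $y_k(F^rx)$. Then $\Psi_{F_0}=\mathrm{id}$ and $\Psi_F-\mathrm{id}\in C_b^\infty$. So $\Psi_F$ is a diffeomorphism when $F$ is $C^1$-close to $F_0$. The map $Z=\Psi_FF\Psi_F^{-1}$ agrees with $F_0$ in the shift components.

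Let $c\notin S$. By (R2), the $N_c$-block of $\Psi_F$ depends only on $x_{N_c}$. This block is close to the identity, so the same holds for $\Psi_F^{-1}$. The free components of $\Psi_FF$ at $c$ are $y_c(Fx)$ and the functions $y_k(F^{s_k+1}x)$ for walks with root $c$. By (R1), they depend only on $x_{N_c}$. Thus $Z$ is a normal form.

*Step 2: from a normal form to a system.* We use a consequence of the inverse function theorem. Let $\mathcal T$ be a smooth map of a Banach space, bounded together with each derivative, with small first derivative. Then $(\mathrm{id}-\mathcal T)^{-1}-\mathrm{id}$ has the same properties, with bounds depending only on those of $\mathcal T$.

Let $Z$ be a normal form near $F_0$. Its orbits solve
$$z(t)=F_0^tz(0)+\sum_{m<\min(t,D)}F_0^m\,(Z-F_0)\big(z(t-1-m)\big).$$
So $z(0)\mapsto(z(t))_{t\ge0}\in\ell^\infty$ is smooth, with bounded derivatives of each positive order. Given small shift components $b$ on $\Gamma$, define a bounded sequence $x(t)$ with the same observed coordinates as $z(t)$ by
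$$x_{[k,r]}(t)=z_{[k,r]}(t)-\sum_{i=0}^{r-1}b_{[k,i]}\big(x(t+r-1-i)\big). \tag{7}$$
This equation has a unique solution in $\ell^\infty$, and $\Lambda:z(0)\mapsto x(0)$ is a diffeomorphism in $\mathrm{id}+C_b^\infty$, close to the identity. By uniqueness, $x(t)=\Lambda(z(t))$ for all $t$.

By induction on $r$, equation (7) is equivalent to
$$x_{[k,r]}(t+1)=x_{[k,r+1]}(t)+b_{[k,r]}(x(t))\qquad(r<s_k).$$
Hence $F=\Lambda Z\Lambda^{-1}$ has the prescribed shift components $b$.

We must check that its free components respect $\Gamma$. Fix $c\notin S$ and let
$$\mathcal Q=\{(q,t):t\ge0,\ B_t(q)\subset N_c\}.$$
If $(q,t)\in\mathcal Q$ and $q=p_r$ lies on the walk of $k$, then $B_{t+r}(k)\subset N_c$. For $t+r\le s_k$ this follows from $p_{t+r}\in B_t(q)$ and (R2). For $t+r>s_k$, condition (R1) gives
$$B_{t+r}(k)\subset B_{t+r-s_k}(p_{s_k})\subset B_t(q).$$
The function $b_{[k,i]}$ depends only on nodes in $B_{i+1}(k)$. Therefore the equations (7) indexed by $\mathcal Q$ involve only entries indexed by $\mathcal Q$.

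The entries of $z(\cdot)$ indexed by $\mathcal Q$ depend only on $z_{N_c}(0)$. By uniqueness for this closed subsystem, so do those of $x(\cdot)$. They include $x_{N_c}(0)$ and $x_c(1)$. The map $z_{N_c}(0)\mapsto x_{N_c}(0)$ is close to the identity and hence invertible. Thus $x_c(1)$ is a smooth function of $x_{N_c}(0)$, and $F$ is a system on $\Gamma$.

*Step 3: genericity.* The maps $F\mapsto(Z,b)$ and $(Z,b)\mapsto F$ are mutually inverse near $F_0$. Indeed, $\Psi_F\Lambda=\mathrm{id}$ because $\Lambda$ preserves the observed series, and the orbits of a given $F$ solve (7).

Both maps are continuous in the supremum norm, and they keep each derivative bounded along sequences that converge in $C_b^\infty$. By interpolation they are continuous in $C_b^\infty$. So they are homeomorphisms between open neighborhoods.

Consider the Baire space of triples $(Z,b,b')$ in a small product neighborhood of $(F_0,0,0)$, with $b$ on $H$ and $b'$ on $H-e$. Given two generic classes, the triples for which $F(Z,b)$ and $F(Z,b')$ belong to the respective classes form a residual set, which is nonempty. These two systems are both conjugate to $Z$ by diffeomorphisms preserving every $y_j$. ∎

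## 5 Conclusion

Reconstructed dynamics determine much more than the transitive closure of a network. For generic smooth maps with one observed variable per node, relay systems are the only obstruction to identifying direct links. In particular, the distinction between a cascade and a cascade with a shortcut, left open in [1], is determined by the data.

Several problems remain. The criterion is exact when node dimensions are unrestricted; for prescribed small dimensions a relayable link may still be detectable. The results concern exact window laws, and we give no explicit bound on the order of the test polynomials and no rates for finite or noisy samples. Flows, delayed couplings and entirely unobserved nodes are not treated.

## References

1. Ma H, Leng S, Chen L. Data-based prediction and causality inference of nonlinear dynamics. arXiv:1710.11318, 2017.
2. Takens F. Detecting strange attractors in turbulence. Lecture Notes in Math, 1981, 898: 366–381.
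3. Sauer T, Yorke J A, Casdagli M. Embedology. J Stat Phys, 1991, 65: 579–616.
4. Sugihara G, May R, Ye H, et al. Detecting causality in complex ecosystems. Science, 2012, 338: 496–500.
5. Ma H, Aihara K, Chen L. Detecting causality from nonlinear dynamics with short-term time series. Sci Rep, 2014, 4: 7464.
6. Cummins B, Gedeon T, Spendlove K. On the efficacy of state space reconstruction methods in determining causality. SIAM J Appl Dyn Syst, 2015, 14: 335–381.
7. Leng S, Ma H, Kurths J, et al. Partial cross mapping eliminates indirect causal influences. Nat Commun, 2020, 11: 2632.
8. Zhang E, Mirallès F, Rousseau-Rizzi R, et al. MXMap: A multivariate cross mapping framework for causal discovery in dynamical systems. arXiv:2502.03802, 2025.
9. Casadiego J, Nitzan M, Hallerberg S, Timme M. Model-free inference of direct network interactions from nonlinear collective dynamics. Nat Commun, 2017, 8: 2192.
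10. Joly R. Observation and inverse problems in coupled cell networks. arXiv:1103.1720, 2011.
11. Berry T, Sauer T. Reconstruction of network dynamics from partial observations. arXiv:2404.13088, 2024.
12. Ostrowski A. Über Dirichletsche Reihen und algebraische Differentialgleichungen. Math Z, 1920, 8: 241–298.
13. Filom K, Kording K P, Farhoodi R. PDE constraints on smooth hierarchical functions computed by neural networks. arXiv:2005.08859, 2020.
14. Johnson J. Kähler differentials and differential algebra. Ann of Math, 1969, 89: 92–98.
15. Bryant R L, Chern S S, Gardner R B, Goldschmidt H L, Griffiths P A. Exterior Differential Systems. Springer, 1991.
16. Eisenbud D. Commutative Algebra with a View Toward Algebraic Geometry. Springer, 1995.
17. Hirsch M W. Differential Topology. Springer, 1976.
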